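# Blow-up or boundedness for all finite energy solutions of the generalized good Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the focusing generalized good Boussinesq equation with nonlinearity $|u|^{p-1}u$, $1<p<p_0$, where $p_0>5$, or $|u|^p$, $1<p\le2$. We prove that every solution in the energy space either blows up in finite time or is bounded. In the second case it enters, and stays in, a ball whose radius depends only on its energy. No smallness, symmetry, decay or low frequency condition is assumed. The lifespan is a continuous function of the datum, and every blow-up rate is at most polynomial. Global solutions obey an exact law for time averages, whose extremal case consists of solutions that split into standing solitons along a sequence of times. Odd global solutions of any energy decay locally.

## 1. Introduction

Fix $p>1$. This paper is about real solutions, of arbitrary size, of the generalized good Boussinesq equation (gB) on the line,
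$$\partial_t^2u-\partial_x^2u+\partial_x^2\big(\partial_x^2u+f(u)\big)=0. \tag{1.1}$$
We treat two nonlinearities:
$$\text{(O)}\quad f(u)=|u|^{p-1}u,\ \ p>1;\qquad\qquad \text{(E)}\quad f(u)=|u|^p,\ \ 1<p\le2 .$$
We work with the first order system for $\mathbf u=(u,v)$,
$$\partial_tu=\partial_xv,\qquad \partial_tv=\partial_x\big(-\partial_x^2u+u-f(u)\big), \tag{1.2}$$
in the energy space $\mathcal H^1=H^1(\mathbb R)\times L^2(\mathbb R)$. Put
$$e=\|u\|_{H^1}^2+\|v\|_{L^2}^2,\qquad N=\int_{\mathbb R}uf(u)\,dx,\qquad E=\frac e2-\frac N{p+1}. \tag{1.3}$$
We use the following local theory; see Linares [12] and, for this formulation, [1, Theorem 1.1].

**Theorem 1.1.** *Each $\mathbf u_0\in\mathcal H^1$ generates a unique maximal solution $\mathbf u\in C([0,T_+),\mathcal H^1)$, along which $E$ is constant. The lifespan $T_+$ is bounded below in terms of $\|\mathbf u_0\|_{\mathcal H^1}$. If $T<T_+$, all data near $\mathbf u_0$ generate solutions on $[0,T]$, and these depend continuously on the data in $C([0,T],\mathcal H^1)$.*

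In particular $T_+$ is lower semicontinuous, and $e(t)\to\infty$ as $t\to T_+$ if $T_+<\infty$.

Let $Q$ be the positive even $H^1$ solution of $-Q''+Q=f(Q)$. For $|c|<1$, system (1.2) has solitons with profile
$$\mathbf Q_c=(Q_c,-cQ_c),\qquad Q_c=\gamma^{2/(p-1)}Q(\gamma\,\cdot),\qquad \gamma=\sqrt{1-c^2}.$$
For $1<p<5$ and $c^2>(p-1)/4$ they are orbitally stable by Bona and Sachs [2]. Bae, Cuccagna, Del Santo and Maeda [1] proved their asymptotic stability in this whole range, after earlier work of Maulén and Muñoz [16].

Behind such results lies the conjecture that every global solution resolves into solitons and radiation. For large data there is a prior question: is a global solution bounded at all? Neither $e$ nor $\|u\|_{L^2}$ is controlled by a conservation law. Our main result answers this question for a range of odd powers containing all those of [1].

**Theorem 1.2.** *There is $p_0>5$ with the following property. Let $f$ be as in (O) with $1<p<p_0$, or as in (E). Then there are constants $C,\beta$, depending only on $p$, such that the following hold.*

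**(i)** *Every solution satisfies, with the convention $1/\infty=0$,*
$$e(t)\le C\Big(1+e(0)+\frac1{T_+-t}\Big)^\beta\qquad\text{for }0\le t<T_+ . \tag{1.4}$$
*Thus a solution either blows up in finite time, at an at most polynomial rate, or is global and bounded.*

**(ii)** *If $T_+=\infty$, then $E\ge0$ and*
$$e(t)\le C(1+E)^\beta\qquad\text{for }t\ge Ce(0). \tag{1.5}$$
*A solution defined for all $t\in\mathbb R$ satisfies this bound at all times.*

**(iii)** *The map $T_+:\mathcal H^1\to(0,\infty]$ is continuous. In particular, the data that blow up form an open set.*

Part of this holds for all odd powers.

**Theorem 1.3.** *Let $f$ be as in (O), with any $p>1$, or as in (E). Let $\mathbf u\ne0$ be a solution with $T_+=\infty$. Then $E>0$,*
$$\|u(t)\|_{L^2}^2+\int_t^{t+1}e(s)\,ds\le C(1+E)^2\qquad\text{for }t\ge Ce(0), \tag{1.6}$$
*and*
$$\lim_{T\to\infty}\frac1T\int_0^T\Big(e(t)+\frac4{p-1}\|v(t)\|_{L^2}^2\Big)dt=\frac{2(p+1)}{p-1}\,E . \tag{1.7}$$

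In two cases we can identify the long time behavior.

**Theorem 1.4.** *Let $f$ be as in Theorem 1.2 and let $T_+=\infty$.*

**(a)** *Suppose $f$ is as in (O), $u(0)$ is odd and $v(0)$ is even. Then, as $t\to\infty$, $\mathbf u(t)\rightharpoonup0$ in $\mathcal H^1$ and $u(t)\to0$ uniformly on compact sets.*

**(b)** *Suppose that equality holds in the bound*
$$\limsup_{T\to\infty}\frac1T\int_0^Te(t)\,dt\le\frac{2(p+1)}{p-1}E,$$
*which follows from (1.7). Then $E=nE(\mathbf Q_0)$ for an integer $n\ge0$. Moreover there are times $t_k\to\infty$, signs $\iota_j$, and points $x_{j,k}$ with $|x_{i,k}-x_{j,k}|\to\infty$ for $i\neq j$, such that*
$$\Big\|\mathbf u(t_k)-\sum_{j=1}^n\iota_j\mathbf Q_0(\cdot-x_{j,k})\Big\|_{\mathcal H^1}\to0 .$$

**Remark 1.5.** Theorem 1.2 covers the $L^2$-critical power $p=5$ and some supercritical powers. The long wave limit of (gB) at $p=5$ is the critical gKdV equation, which does have unbounded global solutions (Martel, Merle and Raphaël [15]).

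**Remark 1.6.** These results fall short of soliton resolution: outside Theorem 1.4, we do not identify the limits of a bounded solution. The exponent $p_0$ is not computed, and the proof gives only a value slightly above $5$. The nonlinearity $|u|^p$ with $p>2$ is not treated.

Blow-up for (gB) is usually proved by Levine's concavity method [10], applied to $\|\partial_x^{-1}u\|_{L^2}^2$. See Kalantarov and Ladyzhenskaya [8], Sachs [19], Liu [13], Liu, Ohta and Todorova [14], Chen, Guo and Shao [4], and Esfahani and Muslu [5]. For large powers, Li, Wang and Zhang [11] classify even solutions up to slightly above the ground state energy, and [20] treats data near the standing wave. Both obtain blow-up in the energy space by a regularized concavity argument. All these works impose an energy restriction or an inequality on the data. To our knowledge, no bound for arbitrary global solutions was available.

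The model for Theorem 1.2 is Cazenave's bound for the Klein–Gordon equation [3]. For parabolic equations, Quittner [18] deduces continuity of the lifespan from a priori bounds, as we do here. Local decay of small solutions of (gB) is due to Muñoz, Poblete and Pozo [17]. The use of oddness follows Kowalczyk, Martel and Muñoz [9], who treat small solutions of wave equations.

In Cazenave's argument the concavity functional is $\|u\|_{L^2}^2$, which is part of the energy norm. For (gB) the natural functional is infinite for general data, and it need not stay bounded when it is finite. We replace it by $\|\partial_x^{-1}(u(t)-\phi)\|_{L^2}^2$, where $\phi$ is a *reference state* built from the solution at an earlier time. This is finite because $u(t)-u(s)=\partial_x\int_s^tv$.

The proof exploits the freedom in choosing $\phi$. Cutting $u(s)$ at a gap in its low frequency spectrum shows that a large norm must be halved within a controlled time, unless the solution blows up. Choosing $\phi=u(s)$ shows that $1+|E|+e(t)$ is a one-sided Muckenhoupt $A_1$ weight in time. The self-improvement of such inequalities, as in Gehring's lemma [6], carries the result past $p=5$.

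## 2. Notation

1. $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\mathbb R)$.
2. We set $E_+=\max\{E,0\}$, $\ \widehat e(t)=1+|E|+e(t)$ and $\delta=(p-1)/8$.
3. $P_\varepsilon$ is the Fourier projection onto $\{|\xi|\le\varepsilon\}$. It satisfies $\|P_\varepsilon w\|_{L^\infty}^2\le\varepsilon\|w\|^2$.
4. Constants $C$, and those implied by $\lesssim$, depend only on $p$ unless stated otherwise.
5. We set $\Phi(\phi)=\|\phi\|_{L^{p+1}}^{p+1}$ in case (O), and $\Phi(\phi)=\|\phi\|_{L^\infty}^{p-1}\|\phi\|^2$ in case (E). In both cases $\Phi(\phi)\le\|\phi\|_{L^\infty}^{p-1}\|\phi\|^2$.

A *reference at time $s$* is a triple $(\phi_1,\phi_2,g)\in H^1\times H^1\times L^2$ such that, with $\phi=\phi_1+\phi_2$,
$$g'=u(s)-\phi,\qquad \langle\phi_1,\phi\rangle\ge0,\qquad\text{and, in case (E),}\quad\|\phi\|_{L^\infty}^{p-1}\le\delta .$$
To a reference we attach
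$$h(t)=g+\int_s^tv(t')\,dt',\qquad y=\|h\|,\qquad I=\tfrac12y^2,$$
$$\eta=\|\phi_1'\|,\qquad B=E_++\eta^2+\|\phi_2\|_{H^1}^2+\Phi(\phi).$$

## 3. Main estimates

The core of the paper is the following bound on time integrals of the norm.

**Proposition 3.1.** *Let $f$ be as in (O), with any $p>1$, or as in (E). There are constants $C_1,\Lambda\ge1$ such that the following hold, with*
$$R_*=C_1(1+E_+),\qquad R_k=\max\{2^{-k}e(0),R_*\}.$$

**(a)** *If $T_+=\infty$, there are times $0=t_0<t_1<\cdots$ with*
$$1\le t_{k+1}-t_k\le\Lambda R_k,\qquad e(t_k)\le R_k,\qquad\int_{t_k}^{t_{k+1}}e\,dt\le\Lambda R_k^2. \tag{3.1}$$

**(b)** *If $T_+<\infty$, then for each $t<T_+$ there is $s\in[0,t]$ with*
$$e(s)+\int_s^te\,dt'\lesssim\Big(R_0+\frac1{T_+-t}\Big)^C. \tag{3.2}$$

We derive this proposition, and then Theorem 1.2, from three lemmas.

**Lemma 3.2 (Concavity inequality).** *For any reference at time $s$ we have $I\in C^2([s,T_+))$, and*
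$$I''=2\|v\|^2+\frac{p-1}2e-(p+1)E+\langle\phi,u\rangle_{H^1}-\langle\phi,f(u)\rangle, \tag{3.3}$$
$$I''\ge\delta e-C(B+\eta y), \tag{3.4}$$
$$I'\le Cy\Big(\sqrt{B+\eta y}+\frac y{T_+-t}\Big). \tag{3.5}$$
*If $0<T\le(T_+-s)/2$, then*
$$\frac1T\int_s^{s+T}e\,dt\le C\Big(B+\eta^2T^2+\frac{\|g\|^2}{T^2}+\frac{\|g\|\sqrt{e(s)}}T\Big). \tag{3.6}$$
*The constants are uniform for $p$ in compact subsets of $(1,\infty)$.*

**Lemma 3.3 (Halving the norm).** *There are $C_1,\Lambda\ge1$ with the following property. Suppose*
$$R\ge C_1(1+E_+),\qquad e(s)\le R,\qquad s+2\Lambda R\le T_+ .$$
*Then there is $s'\in[s+1,s+\Lambda R]$ with $e(s')\le R/2$ and $\int_s^{s'}e\,dt\le\Lambda R^2$.*

**Lemma 3.4 (Pointwise bound).** *There is $p_0>5$ such that, for $f$ as in Theorem 1.2 and $0\le s\le t<T_+$,*
$$e(t)\lesssim\Big(D+\frac1{T_+-t}\Big)^C,\qquad\text{where } D=\widehat e(s)+\int_s^te\,dt'. \tag{3.7}$$

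These lemmas are proved in §4, §5 and §6.

*Proof of Proposition 3.1 assuming Lemmas 3.2 and 3.3.* As long as $t_k+2\Lambda R_k\le T_+$, apply Lemma 3.3 with $s=t_k$ and $R=R_k$, and let $t_{k+1}=s'$. Since $R_k/2\le R_{k+1}$, this gives (3.1). If $T_+=\infty$ the construction never stops, which proves (a).

If $T_+<\infty$, the construction stops at some $t_k$. For $t<t_k$, (3.2) follows from (3.1). For $t\ge t_k$, put $s=t_k$ and $R=R_k$, so that $e(s)\le R$ and $T_+-s<2\Lambda R$. Take the reference
$$\phi_1=0,\qquad\phi_2=P_\varepsilon u(s),\qquad g=\partial_x^{-1}(1-P_\varepsilon)u(s),\qquad\varepsilon=\delta^{2/(p-1)}/R .$$
Then $\eta=0$, $B\lesssim R$ and $\|g\|\lesssim R^{3/2}$. By (3.5), $y'\le C(\sqrt B+y/(T_+-t))$ almost everywhere. Hence
$$y(t)\le\big(\|g\|+C\sqrt B\,(t-s)\big)\Big(\frac{T_+-s}{T_+-t}\Big)^C .$$
So $y(t)$, and by (3.5) also $I'(t)$, is bounded above by a constant times a power of $R+(T_+-t)^{-1}$. Integrating (3.4) gives
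$$\delta\int_s^te\,dt'\le I'(t)+\|g\|\sqrt R+CB(t-s),$$
and (3.2) follows. ∎

*Proof of Theorem 1.2.* We have $|E|\lesssim(1+e(0))^{(p+1)/2}$. Thus (i) follows from Proposition 3.1 and Lemma 3.4.

For (ii), the inequality $E\ge0$ is part of Theorem 1.3, whose proof in §7 does not use Theorem 1.2. The first index $k$ with $R_k=R_*$ satisfies
$$t_k\le\Lambda\sum_{j\ge0}2^{-j}e(0)=2\Lambda e(0). \tag{3.8}$$
For later times $t$, Lemma 3.4 applies with $D\lesssim R_*^2$, where $s$ is the last $t_j\le t$. This gives (1.5).

Suppose now that $\mathbf u$ is defined on $\mathbb R$. Applying (i) to the solution $(u,-v)(-t)$ shows that $e$ is bounded on $(-\infty,0]$. We may therefore apply (1.5) with the initial time tending to $-\infty$.

For (iii) only upper semicontinuity is needed. Suppose that $\mathbf u_n(0)\to\mathbf u(0)$, that $T_+<\infty$, and that the lifespan of each $\mathbf u_n$ is at least $T_++\tau$ for some $\tau>0$. By (1.4), the $\mathbf u_n$ are uniformly bounded on $[0,T_+)$. By Theorem 1.1, so is $\mathbf u$, a contradiction. ∎

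## 4. The concavity inequality: proof of Lemma 3.2

From $\partial_tu=\partial_xv$ we get $\partial_xh=u-\phi$. Hence $h$ is continuous with values in $H^2$ and $C^1$ with values in $L^2$. By (1.2), $v$ is continuous in $L^2$ and $C^1$ in $H^{-2}$. Therefore $I\in C^2$, with
$$I'=\langle h,v\rangle,\qquad I''=\|v\|^2-\langle u-\phi,u\rangle_{H^1}+\langle u-\phi,f(u)\rangle .$$
Substituting $N=(p+1)(e/2-E)$ gives (3.3).

We now estimate the last two terms of (3.3). Since $u=\phi+\partial_xh$,
$$\langle\phi_1,u\rangle=\langle\phi_1,\phi\rangle-\langle\phi_1',h\rangle\ge-\eta y .$$
Consequently
$$\langle\phi,u\rangle_{H^1}\ge-\eta y-\delta e-C\big(\eta^2+\|\phi_2\|_{H^1}^2\big). \tag{4.1}$$
Note that $\|\phi_1\|$ does not appear here. This will be essential in §5.

In case (O), the inequalities of Hölder and Young give
$$|\langle\phi,f(u)\rangle|\le\frac{2\delta}{p+1}N+C\Phi(\phi)=\delta e-2\delta E+C\Phi(\phi).$$
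In case (E), we have $|\phi||u|^p\le\|\phi\|_{L^\infty}^{p-1}(\phi^2+u^2)$, so
$$|\langle\phi,f(u)\rangle|\le\delta e+\Phi(\phi).$$
Since $(p-1)/2=4\delta$ and $\|v\|^2\le e$, in both cases
$$I''\ge(2+\delta)\|v\|^2+\delta e-C_0(B+\eta y). \tag{4.2}$$
This contains (3.4).

To prove (3.5), let $k=2C_0/\delta$ and suppose that at some time $t_1$
$$I'>0\qquad\text{and}\qquad (I')^2>ky^2(B+\eta y). \tag{4.3}$$
We always have $(I')^2\le y^2\|v\|^2$. So, while (4.3) holds, $C_0(B+\eta y)\le\delta\|v\|^2/2$, and (4.2) yields
$$I''\ge\Big(2+\frac\delta2\Big)\|v\|^2\ge\Big(1+\frac\delta4\Big)\frac{(I')^2}I .$$
Thus $y$ and $I'/y^{2+\delta/2}$ are nondecreasing. It follows that
$$\frac{y^2(B+\eta y)}{(I')^2}=\frac{B+\eta y}{y^{2+\delta}}\Big(\frac{y^{2+\delta/2}}{I'}\Big)^2$$
is nonincreasing. Hence (4.3) persists on $[t_1,T_+)$.

On this interval $I^{-\delta/4}$ is positive, decreasing and concave. It lies below its tangent line at $t_1$, so
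$$T_+-t_1\le\frac{4I(t_1)}{\delta I'(t_1)} .$$
Thus at any time either (4.3) fails or $I'\le2y^2/(\delta(T_+-t))$. This proves (3.5).

Finally, let $s\le t\le s+T$, so that $T_+-t\ge T$. The function $y$ is locally Lipschitz and $\sqrt{\eta y}\le\eta T+y/T$. So (3.5) gives, almost everywhere,
$$y'\le C\big(\sqrt B+\eta T+y/T\big).$$
By Gronwall's inequality,
$$y\le CY\quad\text{on }[s,s+T],\qquad\text{where }Y=\|g\|+T\sqrt B+\eta T^2 .$$
Hence $I'(s+T)$ and $\int_s^{s+T}(B+\eta y)\,dt$ are both at most $CY^2/T$. Also $-I'(s)\le\|g\|\sqrt{e(s)}$. Integrating (3.4) over $[s,s+T]$ gives (3.6). ∎

## 5. Choosing a frequency gap: proof of Lemma 3.3

Let $n\ge2$ be a large integer, to be fixed in terms of $p$. Put $\varepsilon_j=n^{-1-2j}R^{-1}$ for $0\le j\le n$. The $n$ bands $\{\varepsilon_j<|\xi|\le\varepsilon_{j-1}\}$ are disjoint, so one of them carries at most $R/n$ of $\|u(s)\|_{H^1}^2$. Write this band as $\{\varepsilon/n^2<|\xi|\le\varepsilon\}$, and set
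$$\phi_1=P_{\varepsilon/n^2}u(s),\qquad\phi_2=P_\varepsilon u(s)-\phi_1,\qquad g=\partial_x^{-1}(1-P_\varepsilon)u(s),\qquad T=\frac n\varepsilon .$$

We have $\langle\phi_1,\phi\rangle=\|\phi_1\|^2$ and $\|\phi\|_{L^\infty}^2\le\varepsilon R\le1/n$. So for large $n$ this is a reference at time $s$. With $\Lambda=n^{2n}$,
$$2\le n^2R\le T\le\Lambda R\le\frac{T_+-s}2 .$$
The quantities in (3.6) satisfy
$$\eta\le\eta T\le\frac{\sqrt R}n,\qquad\frac{\|g\|}T\le\frac{\sqrt R}n,\qquad\|\phi_2\|_{H^1}^2\le\frac Rn,\qquad\Phi(\phi)\le n^{-\frac{p-1}2}R .$$
Therefore
$$\frac1T\int_s^{s+T}e\,dt\le CE_++C\big(n^{-1}+n^{-\frac{p-1}2}\big)R ,$$
with $C$ independent of $n$. Fix $n$ and $C_1$ so large that the right side is at most $R/4$. Then some $s'\in[s+T/2,s+T]$ satisfies $e(s')\le R/2$, and $\int_s^{s'}e\,dt\le TR/4\le\Lambda R^2$. ∎

## 6. From integrals to pointwise bounds: proof of Lemma 3.4

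**The case $p<5$.** Since $\frac d{dt}\|u\|^2=-2\langle\partial_xu,v\rangle\le e$, we have
$$\|u(t)\|^2\le e(s)+\int_s^te\,dt'\le D. \tag{6.1}$$
From $\|u\|_{L^\infty}^2\le\|u\|\,\|\partial_xu\|$ and (1.3),
$$e(t)\le2E_++D^{\frac{p+3}4}e(t)^{\frac{p-1}4}.$$
As $(p-1)/4<1$, this gives (3.7).

**The case $5\le p\le6$.** Now $f$ is as in (O), and $N=\|u\|_{L^{p+1}}^{p+1}\le(p+1)\widehat e$.

We first bound the rate of change of $e$. Mollifying in $x$ and using conservation of $E$, we get
$$e'=\frac{2N'}{p+1}=-2\int f'(u)\,\partial_xu\,v\,dx .$$
Moreover
$$\|u\|_{L^\infty}^{\frac{p+3}2}\lesssim\int|u|^{\frac{p+1}2}|\partial_xu|\,dx\le\sqrt{Ne}\lesssim\widehat e .$$
Hence
$$|\widehat e\,'|\lesssim\widehat e^{\,1+a},\qquad a=\frac{2(p-1)}{p+3}.$$
Put $R=\widehat e(t)$. Since $\widehat e^{\,-a}$ is Lipschitz, there is $c=c(p)>0$ such that
$$\widehat e\ge R/2\quad\text{on }[t-\tau_0,t]\cap[0,t],\qquad\text{where }\tau_0=cR^{-a}. \tag{6.2}$$

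Next set
$$\tau_1=\min\{1,\ t-s,\ T_+-t\},\qquad m(\tau)=\int_{t-\tau}^t\widehat e\,dt'.$$
If $\tau_1\le\tau_0$, there are two possibilities. If $\tau_1=t-s$, then (6.2) gives $R\le2D$. Otherwise $R^a\lesssim1+(T_+-t)^{-1}$. In both cases (3.7) holds, so assume $\tau_0<\tau_1$.

For $0<\tau\le\tau_1$, apply (3.6) with $T=\tau$ and the reference $(0,u(t-\tau),0)$ at time $t-\tau$. This is allowed because $\tau\le T_+-t$. Here $\eta=0$ and $B\lesssim\widehat e(t-\tau)$. We obtain a constant $A\ge1$, independent of $p\in[5,6]$, such that
$$m(\tau)\le A\tau\,\widehat e(t-\tau)=A\tau\,m'(\tau). \tag{6.3}$$
So $\tau^{-1/A}m(\tau)$ is nondecreasing on $(0,\tau_1]$. By (6.2),
$$\tfrac12R\,\tau_0^{1-1/A}\le\tau_0^{-1/A}m(\tau_0)\le\tau_1^{-1/A}m(\tau_1).$$

If $\tau_1=t-s$, the right side is at most $A\widehat e(s)\le AD$, by (6.3). Otherwise it is at most $D(1+(T_+-t)^{-1})$. Thus
$$R^{\,1-a(1-1/A)}\lesssim D\Big(1+\frac1{T_+-t}\Big).$$
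At $p=5$ we have $a=1$, and the exponent on the left is $1/A>0$. Choose $p_0\in(5,6]$ so that this exponent remains positive for $5\le p<p_0$. This proves (3.7). ∎

## 7. Time averages: proof of Theorem 1.3

In this section constants may depend on the solution. Let $t_k$ be as in Proposition 3.1(a). By (3.1), (3.8) and the first inequality in (6.1), which holds for every $p$, we obtain (1.6) with $E_+$ in place of $E$. We also obtain
$$\sup_{t\ge0}\|u(t)\|<\infty,\qquad\int_0^T\widehat e\,dt\lesssim T\quad\text{for }T\ge1. \tag{7.1}$$
Let $r=(p+1)/p$ in case (O) and $r=2/p$ in case (E). Then
$$1\le r<2,\qquad\|f(u)\|_{L^r}\lesssim\widehat e. \tag{7.2}$$

For small $\varepsilon>0$, take the reference at time $0$ given by
$$\phi_1=0,\qquad\phi_2=P_\varepsilon u(0),\qquad g=\partial_x^{-1}(1-P_\varepsilon)u(0).$$
We claim that, for fixed $\varepsilon$,
$$y(T)=o(T)\quad\text{as }T\to\infty. \tag{7.3}$$

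Fix $\lambda>0$ and let $\Pi=P_{\lambda/T}$. Since $\partial_xh=u-\phi$, (7.1) gives
$$\|(1-\Pi)h(T)\|\lesssim T/\lambda .$$
The linear group of (1.2) is isometric on $\mathcal H^1$ and commutes with $\Pi$. Duhamel's formula, Bernstein's inequality and (7.1)–(7.2) therefore give
$$\sup_{t\le T}\|\Pi v(t)\|\le\|\Pi\mathbf u(0)\|_{\mathcal H^1}+C\Big(\frac\lambda T\Big)^{\frac12+\frac1r}\,T .$$
The right side tends to $0$ because $r<2$. So $\|\Pi h(T)\|=o(T)$, and letting $\lambda\to\infty$ proves (7.3).

By (7.3), $|I'(t_k)|\le y(t_k)\sqrt{R_0}=o(t_k)$. By (7.2) and Sobolev's inequality, the last two terms of (3.3) are $O(\|\phi\|_{H^1}\widehat e)$. Integrating (3.3) over $[0,t_k]$, we find
$$\limsup_{k\to\infty}\Big|\frac1{t_k}\int_0^{t_k}\Big(2\|v\|^2+\frac{p-1}2e\Big)dt-(p+1)E\Big|\lesssim\|P_\varepsilon u(0)\|_{H^1},$$
with a constant independent of $\varepsilon$. Let $\varepsilon\to0$. The integrand is nonnegative and $t_{k+1}/t_k\to1$, so (1.7) follows.

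In particular $E\ge0$. If $E=0$, then (1.7) gives times at which $e$ is arbitrarily small. For small $e$ we have $E\ge e/4$, so $\mathbf u$ vanishes at some time. By uniqueness and time reversal, $\mathbf u\equiv0$. ∎

## 8. Long time behavior: proof of Theorem 1.4

By Theorem 1.2, $\mathbf u$ is bounded in $\mathcal H^1$. Hence $\partial_tu$ is bounded in $H^{-1}$, and $u$ is uniformly Hölder continuous in $(t,x)$.

Every sequence of space-time translates of $\mathbf u$ therefore has a subsequence along which $u$ converges locally uniformly, and $\partial_xu$ and $v$ converge weakly-$*$ in $L^\infty_tL^2_x$. The limit $(U,V)$ solves (1.2) in the sense of distributions.

### 8.1. Odd solutions

We need a unique continuation lemma. It is a standard Carleman argument (compare Isakov [7]), included for completeness.

**Lemma 8.1.** *Let $w\in L^2(\mathbb R^2)$ vanish for $x<0$. Suppose that $i\partial_tw-\partial_x^2w\in L^2(\mathbb R^2)$ and $|i\partial_tw-\partial_x^2w|\le K|w|$ for a constant $K$. Then $w=0$.*

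*Proof.* Let $\sigma=\max\{1-x,0\}$ and $\varphi=\lambda\sigma^5$. Then
$$e^{\varphi}(i\partial_t-\partial_x^2)e^{-\varphi}=\mathcal S+\mathcal A,\qquad\mathcal S=i\partial_t-\partial_x^2-(\varphi')^2,\qquad\mathcal A=2\varphi'\partial_x+\varphi'' .$$
Here $\mathcal S$ is symmetric and $\mathcal A$ is antisymmetric. For regular $W$,
$$\|(\mathcal S+\mathcal A)W\|_{L^2(\mathbb R^2)}^2\ge\iint4\varphi''|\partial_xW|^2+\big(4(\varphi')^2\varphi''-\varphi''''\big)|W|^2 ,$$
the right side being the quadratic form of $[\mathcal S,\mathcal A]$.

Apply this to $e^\varphi$ times a mollification of $w$, drop the first term on the right, and remove the mollification. We get
$$\iint\big(\lambda\sigma(2000\varphi^2-120)-K^2\big)e^{2\varphi}|w|^2\le0 .$$
Where $\varphi\ge1$ we have $\lambda\sigma\ge\lambda^{4/5}$, so the bracket is at least $1$ for large $\lambda$. Where $\varphi<1$, the integrand is at least $-C(\lambda+K^2)|w|^2$. Hence
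$$e^{\lambda/16}\iint_{x<1/2}|w|^2\le C(\lambda+K^2)\iint|w|^2 .$$
Letting $\lambda\to\infty$ gives $w=0$ for $x<1/2$. Translating and repeating gives $w=0$. ∎

*Proof of Theorem 1.4(a).* By uniqueness, $u$ stays odd and $v$ stays even. The even function $z=\partial_xu+iv$ solves
$$i\partial_tz-\partial_x^2z=(f'(u)-1)\operatorname{Re}z. \tag{8.1}$$
Let $\rho_n$ be an even mollifier in $x$, and write $u_n,v_n,z_n$ for the mollified functions. Since $u_n(t,0)=0$,
$$\frac d{dt}\int_0^\infty u_nv_n\,dx=-\frac12|z_n(t,0)|^2-\int_0^\infty u_n\,\partial_x\big(\rho_n*f(u)\big)\,dx .$$
The last integral converges boundedly to $\int_0^\infty u\,\partial_xf(u)\,dx=0$. So, with $J(t)=\int_0^\infty uv\,dx$,
$$\lim_{n\to\infty}\int_{s_1}^{s_2}|z_n(t,0)|^2dt=2\big(J(s_1)-J(s_2)\big). \tag{8.2}$$
Thus $J$ is nonincreasing. Being bounded, it converges as $t\to\infty$.

Let $\theta\in C_c^\infty((s_1,s_2)\times\mathbb R)$. Test the mollified version of (8.1) against $\theta$ on $\{x>0\}$. Since $\partial_xz_n(t,0)=0$, the only boundary term is $\int z_n(t,0)\,\partial_x\theta(t,0)\,dt$, up to sign. By (8.2),
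$$\Big|\iint_{x>0}z\,(-i\partial_t\theta-\partial_x^2\theta)-(f'(u)-1)(\operatorname{Re}z)\,\theta\Big|\le\|\partial_x\theta(\cdot,0)\|_{L^2_t}\sqrt{2(J(s_1)-J(s_2))}. \tag{8.3}$$

Now let $t_k\to\infty$, and let $(U,V)$ be a limit of $\mathbf u(t_k+\cdot)$. Put $\zeta=\mathbf 1_{\{x>0\}}(\partial_xU+iV)$. Translate $\theta$ by $t_k$ in (8.3). The right side tends to $0$, so on all of $\mathbb R^2$
$$i\partial_t\zeta-\partial_x^2\zeta=(f'(U)-1)\operatorname{Re}\zeta .$$
Since $U$ is bounded and $\zeta\in L^\infty_tL^2_x$, Lemma 8.1 applies to $w=\zeta\operatorname{sech}t$. Hence $\zeta=0$, and by parity $U=V=0$.

This shows that $u(t_k)\to0$ locally uniformly. For each test function $\psi$, the functions $t\mapsto\langle v(t_k+t),\psi\rangle$ are uniformly Lipschitz, so also $v(t_k)\rightharpoonup0$. Since every sequence $t_k\to\infty$ has such a subsequence, the claim follows. ∎

### 8.2. The extremal case

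*Proof of Theorem 1.4(b).* Put
$$\omega(t)=\|v(t)\|^2+\int_t^{t+1}\|v\|^2dt',$$
$$\mathcal K(t)=\|u\|_{H^1}^2-N=(p+1)E-\frac{p-1}2e-\|v\|^2 .$$
By the hypothesis and (1.7), there are $T_l\to\infty$ such that the averages of $\omega$ and of $\mathcal K$ over $[0,T_l]$ tend to $0$.

Consider any sequence $t_k\ge0$ with $\omega(t_k)\to0$. A limit $(U,V)$ of translates $\mathbf u(t_k+\cdot,x_k+\cdot)$ has $V=0$ for $0<t<1$. So $U$ is independent of $t\in[0,1]$ and solves $-U''+U=f(U)$ in $H^1$. Therefore every nonzero weak limit of translates of $u(t_k)$ is a translate of $\pm Q$.

Extract such limits one after another, each time at a point where the remainder is not small in $L^\infty$. Each step lowers the squared $H^1$ norm of the remainder by $\|Q\|_{H^1}^2+o(1)$, so the process stops. Along a subsequence,
$$u(t_k)=\sum_{j=1}^n\iota_jQ(\cdot-x_{j,k})+r_k,\qquad\|r_k\|_{L^\infty}\to0,$$
where the distances between the points $x_{j,k}$ diverge. Since $\|Q\|_{H^1}^2=\int Qf(Q)\,dx$,
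$$\mathcal K(t_k)=\|r_k\|_{H^1}^2+o(1). \tag{8.4}$$

In particular, the negative part of $\mathcal K(t)$ tends to $0$ when $\omega(t)$ does. As $\mathcal K$ is bounded, the average of its negative part over $[0,T_l]$ tends to $0$. So the average of $\omega+|\mathcal K|$ tends to $0$ as well.

We may thus choose $t_k\to\infty$ with $\omega(t_k)+|\mathcal K(t_k)|\to0$. Then $v(t_k)\to0$ in $L^2$, and $r_k\to0$ in $H^1$ by (8.4). Conservation of energy gives $E=nE(\mathbf Q_0)$. ∎

## References

1. J. Bae, S. Cuccagna, D. Del Santo, M. Maeda, *The asymptotic stability of the stable solitons of the generalized good Boussinesq equation*, arXiv:2610.25939.
2. J. Bona, R. Sachs, *Global existence of smooth solutions and stability of solitary waves for a generalized Boussinesq equation*, Comm. Math. Phys. 118 (1988).
3. T. Cazenave, *Uniform estimates for solutions of nonlinear Klein–Gordon equations*, J. Funct. Anal. 60 (1985).
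4. J. Chen, B. Guo, J. Shao, *Wellposedness and scattering for the generalized Boussinesq equation*, arXiv:2108.13117.
5. A. Esfahani, G. M. Muslu, *Long time behavior of solutions to the generalized Boussinesq equation*, arXiv:2211.11706.
6. F. W. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. 130 (1973).
7. V. Isakov, *Carleman type estimates in an anisotropic case and applications*, J. Differential Equations 105 (1993).
8. V. K. Kalantarov, O. A. Ladyzhenskaya, *The occurrence of collapse for quasilinear equations of parabolic and hyperbolic types*, J. Soviet Math. 10 (1978).
9. M. Kowalczyk, Y. Martel, C. Muñoz, *Nonexistence of small, odd breathers for a class of nonlinear wave equations*, arXiv:1607.06421.
10. H. A. Levine, *Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$*, Trans. Amer. Math. Soc. 192 (1974).
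11. X. Li, J. Wang, J. Zhang, *Global dynamics of even solutions to the generalized Boussinesq equation*, arXiv:2609.39356.
12. F. Linares, *Global existence of small solutions for a generalized Boussinesq equation*, J. Differential Equations 106 (1993).
13. Y. Liu, *Instability and blow-up of solutions to a generalized Boussinesq equation*, SIAM J. Math. Anal. 26 (1995).
14. Y. Liu, M. Ohta, G. Todorova, *Strong instability of solitary waves for nonlinear Klein–Gordon equations and generalized Boussinesq equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007).
15. Y. Martel, F. Merle, P. Raphaël, *Blow up for the critical gKdV equation III: exotic regimes*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015).
16. C. Maulén, C. Muñoz, *On asymptotic stability of stable good Boussinesq solitary waves*, preprint (2025).
17. C. Muñoz, F. Poblete, J. C. Pozo, *Scattering in the energy space for Boussinesq equations*, Comm. Math. Phys. 361 (2018).
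18. P. Quittner, *Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems*, Houston J. Math. 29 (2003).
19. R. Sachs, *On the blow-up of certain solutions of the "good" Boussinesq equation*, Appl. Anal. 36 (1990).
20. *Global dynamics near a standing wave for the generalized Boussinesq equation*, arXiv:2612.49895.
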